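\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thrm}{Theorem}
\newtheorem{corr}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newcommand{\obs}{\medskip\noindent\textbf{Remark. }}
\newcommand{\M}{\mathbf{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\nb}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title[Compact curves and conformal flatness]{Compact curves in complex
conformal manifolds and a degree bound for conformal flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{AMS classification: 53C18, 53C56, 14H60.}

\begin{abstract}
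We show that a holomorphic conformal manifold of dimension $n\ge5$, not
assumed compact or K\"ahler, is conformally flat if it contains a compact
curve of genus $g$ and anticanonical degree greater than
$n\lfloor\frac{n-3}{2}\rfloor(2g-2)$. The coefficient of $2g-2$ is optimal
for every $n\ge5$: we construct non-flat examples which reach the bound up to
$O(\sqrt g)$. In all dimensions $n\ge3$, positive anticanonical degree is
enough when the tangent bundle is nef along the curve, in particular when the
curve is elliptic.
\end{abstract}

\maketitle

\section{Introduction}

A holomorphic conformal structure on a ball can be deformed freely, but a
single compact curve may be enough to force flatness. Belgun
\cite[Theorem 4]{bel} proved that a complex conformal manifold of dimension
$n\ge3$ is conformally flat as soon as one of its null-geodesics is an
immersed rational curve. Biswas and McKay \cite{bm}, developing an argument of
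Hwang and Mok \cite{hm}, showed that any rational curve has the same effect.
Neither result needs compactness. For projective manifolds more is known: by a
theorem of Ye \cite{ye}, if the canonical bundle is negative on a curve of
{\it any} genus, the manifold is a quadric. Ye's proof begins by producing a
rational curve through Mori theory, and this cannot be done in a mere
neighbourhood of the given curve.

This paper deals with curves of arbitrary genus in arbitrary conformal
manifolds. We measure a curve $f:C\to\M^n$ of genus $g$ by its {\it degree}
$d=-\frac1n\deg f^*K_\M$, so that a line in a quadric has degree 1.

\smallskip

The main result (section 4, Theorem \ref{main}) is that, for $n\ge5$, the
manifold $\M$ is conformally flat whenever
$$d>k\,(2g-2),\qquad k:=\left\lfloor\frac{n-3}{2}\right\rfloor .$$
We also prove, for all $n\ge3$, that $d>0$ suffices if $f^*T\M$ is nef
(section 4, Theorem \ref{nef}). This covers all rational curves, hence the
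flatness theorems of \cite{bel} and \cite{bm} just quoted, and all elliptic
curves with $d\ne0$. (Cartan geometries on compact K\"ahler manifolds whose
tangent bundle is globally nef were studied in \cite{bb}.) The proofs compare
the iterated tractor derivatives of the curvature with the Harder--Narasimhan
filtration of the tractor bundle along $C$. They use no deformation of the
curve.

\smallskip

The second result is that $k$ cannot be replaced by any smaller real number,
in any dimension $n\ge5$ (section 3, Theorem \ref{examples}). If $d_n(g)$
denotes the largest degree of a curve of genus $g$ in a non-flat conformal
$n$-manifold, we obtain, for $n\ge5$ and $g\ge4n+6$,
$$0<k(2g-2)-4\left\lceil\sqrt{n(g-1)}\,\right\rceil\ \le\ d_n(g)\ \le\ k(2g-2).$$
In particular, from dimension 5 on, Ye's hypothesis does not imply even local
flatness once projectivity is dropped. If the dimension is left free, it fails
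to do so for every curve of genus at least 2 (Corollary \ref{genus2}). The
examples are non-compact. We do not determine the exact order of
$k(2g-2)-d_n(g)$, and in dimensions 3 and 4 we prove only the nef criterion.

\smallskip

Section 2 collects what we need about tractors and about bundles on curves.
Section 3 contains the examples and section 4 the flatness theorems; these two
sections are independent of each other.

Manifolds are connected, and all objects are holomorphic unless they are said
to be smooth. A {\it curve} in $\M$ is a non-constant map from a compact
Riemann surface $C$. We write $K$ for the canonical bundle of $C$ and
$\beta:=2g-2$ for its degree. The integer $k$ is always the one above, so that
$n=2k+3$ or $n=2k+4$.

\section{Holomorphic conformal geometry along a curve}

\begin{defi}
A {\em conformal structure} on a complex manifold $\M$ of dimension $n\ge3$ is
a nowhere degenerate section $c$ of $S^2T^*\M\otimes L^2$, where $L^2$ is a
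line bundle. The {\em degree} of a curve $f:C\to\M$ is
$$d:=\tfrac12\deg f^*L^2=-\tfrac1n\deg f^*K_\M .$$
\end{defi}

Choose locally a square root $L$ of $L^2$. We use the {\it tractor bundle}
$\T$ of \cite{beg}; the formulas defining it are the same in the real and in
the holomorphic case. It has the following properties.

\begin{itemize}
\item[(T1)] $\T$ has rank $n+2$. It carries a non-degenerate symmetric form
$\langle\,,\rangle$, a connection $\nb$ preserving this form, and an isotropic
line subbundle $X\simeq L^{-1}$. The map $v\otimes x\mapsto\nb_vx$ induces an
isomorphism $T\M\otimes X\simeq X^\perp/X$.
\item[(T2)] The curvature $\Omega$ of $\nb$ vanishes if and only if $\M$ is
conformally flat.
\item[(T3)] Let $\V$ be a tensor power of $\T$, and let $n+2w-2\neq0$. The
Thomas operator, divided by $n+2w-2$, is a conformally invariant differential
operator $\DD:\V\otimes L^w\to\T\otimes\V\otimes L^{w-1}$. If the powers of
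$L$ are trivialized by a local section $x$ of $X$, then
$$\iota_x\DD\sigma=w\sigma,\qquad \iota_{\nb_vx}\DD\sigma=\nb_v\sigma,$$
where $\iota$ is the contraction with the first factor.
\end{itemize}

\obs The automorphism $-1$ of $L$ acts on $\T$ by $-1$. So
$\T^{\otimes j}\otimes L^w$ is globally defined when $j+w$ is even. Along a
curve, any square root of $f^*L^2$ makes the pull-backs of $L$, $\T$, $\nb$
and $X$ globally defined; we then omit $f^*$ from the notation.

\begin{lem}\label{curv}
The bundle $T\M$ is a quotient of $\Lambda^2\T$. If $\M$ is not conformally
flat, then $\V\otimes L^{-2n}$, with $\V=\T^{\otimes10n}$, has a non-zero
global section.
\end{lem}
\begin{proof}
By (T1), $T^*\M\simeq X\otimes(X^\perp/X)$ is a subbundle of $\Lambda^2\T$,
and the first claim follows by duality. In the same way, $\Lambda^2T^*\M$ is a
subbundle of $\Lambda^3\T\otimes L^{-1}$. Thus $\Omega$ is locally a section
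of $\T^{\otimes5}\otimes L^{-1}$, and we take $\Omega^{\otimes2n}$.
\end{proof}

The {\it slopes} of a vector bundle $\E$ on $C$ are those of the semistable
quotients of its Harder--Narasimhan filtration, each repeated as many times as
the rank of the quotient. We denote by $\E^{\ge a}$ and $\E^{>a}$ the terms of
this filtration. It is preserved by all morphisms and is compatible with duals
and with tensor and exterior products, since tensor products of semistable
bundles are semistable \cite{hl}. The bundle $\E$ is {\it nef} if all its
slopes are non-negative.

If $\E$ has a connection $\nb$, then $\deg\E=0$ \cite{at}. The same then holds
for its parallel subbundles and for its direct summands, which inherit
connections. The {\it second fundamental form} of a subbundle $B\subset\E$ is
the linear map $B\to K\otimes\E/B$ induced by $\nb$. Applying this to
$B=\E^{\ge a}$ and comparing slopes, we get the classical estimate
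\begin{equation}\label{gap}
\nb\E^{\ge a}\subset K\otimes\E^{\ge a-\max(\beta,0)} .
\end{equation}
For $g\le1$ the subbundles $\E^{\ge a}$ are therefore parallel, so all the
slopes of $\E$ are zero.

\section{Non-flat neighbourhoods of a compact curve}

In this section we construct curves of large degree in non-flat manifolds.

\begin{thrm}\label{examples}
Let $n\ge5$, and let $C$ be any compact Riemann surface of genus $g\ge4n+6$.
There is a conformal $n$-manifold, not conformally flat, in which $C$ is
embedded with degree
$$d=k(2g-2)-4\left\lceil\sqrt{n(g-1)}\,\right\rceil>0 .$$
\end{thrm}

\begin{proof}
We first build a {\it flat} conformal manifold around $C$ which submerses onto
a surface in which $C$ can be contracted. Such a surface has many symmetric
differentials, and we use one of them to deform the conformal structure.

Put $m:=\lceil\sqrt{n(g-1)}\,\rceil$, so that $d=k\beta-4m$. As $4n\le g-6$,
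we have $2m<\sqrt{(g-6)(g-1)}+2<g-1$. Hence
\begin{equation}\label{num}
m\ge2,\qquad 4m<\beta,\qquad 2m^2\ge(2k+3)\beta .
\end{equation}
Fix a point $p\in C$. We begin with the future tractor bundle along $C$, which
is a variant of a branched oper (compare \cite{bdh}).

\begin{prop}\label{bundle}
There is an orthogonal bundle $\T$ of rank $n+2$ on $C$, with a compatible
connection, subbundles $P\subset H$ of coranks $3$ and $1$, and an isotropic
line subbundle $X\subset H$, such that:
\begin{itemize}
\item[(i)] $H/P=X\oplus U$, with $\deg X=-d$ and $\deg\Hom(X,U)=-2m-1$, and
$P$ is nowhere orthogonal to $X$;
\item[(ii)] $\T$ and $\T/(P\oplus X)$ are successive extensions of line
bundles whose degrees are less than $(k+1)\beta$ in absolute value;
\item[(iii)] the second fundamental form of $P$ vanishes to order $2m-1$ at
$p$;
\item[(iv)] the map $X\to K\otimes\T/H$ induced by the connection has a simple
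zero at $p$ and no other zero, while the map $X\to K\otimes\T/(P\oplus X)$
does not vanish at $p$.
\end{itemize}
\end{prop}

\begin{proof}
We may assume $n=2k+3$: for even $n$ we add to $\T$, $H$ and $P$ a trivial
line bundle, orthogonal to the rest and parallel. Choose an effective divisor
$D$ of degree $2m+2$ not containing $p$, and set
\begin{gather*}
X=K^{-k}\big((2m-2)p+D\big),\qquad U=K^{-k}\big((2m-1)p\big),\\
Z=K^{-k-1}\big((2m-1)p+D\big).
\end{gather*}
Let $G=\bigoplus_{|j|\le k+1}G_j$ be the orthogonal bundle of rank $2k+5$
given by
$$G_j=K^j\ \ (|j|<k),\qquad G_{-k}=X\oplus U,\qquad G_{-k-1}=Z,\qquad
G_j=G_{-j}^* .$$
By (\ref{num}),
\begin{equation}\label{order}
-(k+1)\beta<\deg Z<\deg U<\deg X<\deg K^{1-k}\le0 .
\end{equation}
Let $\g_j$ be the bundle of skew endomorphisms of $G$ which shift the grading
by $j$. The elements of $\g_0$ and $\g_{\pm1}$ are determined by their
components between the $G_i$ with $i\le0$. These components are arbitrary,
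except that $\g_0$ acts by zero on $G_0$. By (\ref{order}), $\g_j$ is a sum of
line bundles of positive degree for $j\ge1$, so
\begin{equation}\label{van}
H^1(K\otimes\g_j)=0\qquad(j\ge1).
\end{equation}

Let $s_p$, $s_D$ be the canonical sections of $\OO(p)$, $\OO(D)$. Define
$\theta\in H^0(K\otimes\g_{-1})$ by the identity maps
$G_j\to K\otimes G_{j-1}$ for $2-k\le j\le0$, and by
$$s_p^{2m-1}:G_{1-k}\to K\otimes U,\qquad s_p:X\to K\otimes Z,\qquad
s_D:U\to K\otimes Z;$$
the component $G_{1-k}\to K\otimes X$ is zero. Let $\mathfrak a\subset\g_1$
consist of the elements vanishing on $X$. We claim that
\begin{equation}\label{onto}
\mathrm{ad}\,\theta:H^1(\mathfrak a)\longrightarrow H^1(K\otimes\g_0)
\quad\mbox{is surjective.}
\end{equation}
By Serre duality, we must show that $\xi\in H^0(\g_0)$ is zero if all the
components of $[\theta,\xi]$ vanish, except possibly the one from $G_{1-k}$ to
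$X$. Going down from $G_0$, we find that $\xi$ vanishes on
$G_0,\dots,G_{1-k}$ and that its component $U\to U$ is zero. Its component
$X\to U$ is zero by (\ref{order}). Let $\xi_X$, $\xi_Z$ be its diagonal
entries on $X$, $Z$, which are constants, and let $\xi'$ be its component
$U\to X$. The remaining equations are
$$s_p\,\xi'=\xi_Z\,s_D,\qquad s_p\,\xi_X=\xi_Z\,s_p .$$
The first one, evaluated at $p$, gives $\xi_Z=0$. Hence $\xi'=\xi_X=0$, which
proves (\ref{onto}).

Let $\nb^0$ be a smooth orthogonal connection on $G$, with $(0,1)$-part
$\bar\partial$, preserving each of the line bundles above, and let $R^0$ be
its curvature. We look for a flat connection
$$\nb=\nb^0+\theta+\alpha+\sum_{j\ge0}\psi_j,$$
where $\alpha$ is a smooth $(0,1)$-form with values in $\mathfrak a$ and
$\psi_j$ is a smooth $(1,0)$-form with values in $\g_j$. The
$\g_{-1}$-component of the curvature is $\bar\partial\theta=0$. The
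$\g_0$-component vanishes if
\begin{equation}\label{zero}
R^0+\alpha\wedge\theta+\theta\wedge\alpha+\bar\partial\psi_0=0,
\end{equation}
and this has a solution $(\alpha,\psi_0)$ by (\ref{onto}). For $j\ge1$, the
$\g_j$-component is the sum of $\bar\partial\psi_j$ and of terms depending
only on $\alpha$ and $\psi_{j-1}$. By (\ref{van}) we can choose
$\psi_1,\psi_2,\dots$ successively so that it vanishes.

Let $\T$ be $G$ with the holomorphic structure $\bar\partial+\alpha$ and the
connection $\nb$. The subbundles $P=\bigoplus_{j>-k}G_j$,
$H=\bigoplus_{j\ge-k}G_j$ and $X$ are holomorphic, the last one because
$\alpha X=0$. Properties (i), (ii), (iii) and the first half of (iv) hold by
construction.

For the second half of (iv), we must show that the component $\psi':X\to U$ of
$\psi_0$ does not vanish at $p$. Let $\alpha'$ be the component $Z\to U$ of
$\alpha$. Add the diagonal entries of (\ref{zero}) on $X$ and on $Z$, and
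integrate. The two terms involving the component $Z\to X$ of $\alpha$ cancel,
and $\deg X+\deg Z\ne0$, so
\begin{equation}\label{int}
\int_Cs_D\wedge\alpha'\ne0 .
\end{equation}
The entry $X\to U$ of (\ref{zero}) is $\alpha'\wedge s_p+\bar\partial\psi'=0$.
Write $\alpha'=\bar\partial\chi$ near $p$; then $\psi'+\chi s_p$ is
holomorphic there. If $\psi'(p)=0$, it follows that $\psi'/s_p$ is a smooth
section of $\Hom(Z,U)$ on all of $C$, with
$\bar\partial(\psi'/s_p)=-\alpha'$. By Stokes' theorem this contradicts
(\ref{int}).
\end{proof}

We recall Grauert's results on a smooth compact curve $C$ of negative
self-intersection in a surface. By \cite{gr2}, $C$ has arbitrarily small
neighbourhoods $Y$ with a proper map onto a Stein space which contracts $C$
and is biholomorphic elsewhere. Let $\I$ be the ideal of $C$ and $\E$ a vector
bundle on such a $Y$. The direct image and comparison theorems \cite{gr1},
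together with Cartan's Theorem B, give:
\begin{itemize}
\item[(G1)] $H^1(Y,\E)=0$ if $H^1(C,\E\otimes\I^j/\I^{j+1})=0$ for all
$j\ge0$;
\item[(G2)] global sections of $\E$ realize arbitrary finite jets at finitely
many points of $Y\smallsetminus C$.
\end{itemize}

\begin{prop}\label{surface}
There is a surface $Y\supset C$ with $C^2=-2m$, an extension of $\T$ to a flat
orthogonal bundle on $Y$, and a subbundle $F\subset\T$ of corank $2$ on $Y$,
such that $F|_C=P\oplus X$ and such that the map
\begin{equation}\label{ks}
TY|_C\longrightarrow\Hom(X,\T/F)
\end{equation}
given by the second fundamental form of $F$ is an isomorphism.
\end{prop}

\begin{proof}
Let $S$ be the total space of $\Hom(X,U)$, with $C$ as its zero section, and
pull $\T$ back to $S$. The graph of a point of $S$ is a line in $H/P$. The
preimages of these lines in $H$ form a subbundle $F^0\subset\T$ of corank 2 on
$S$, equal to $P\oplus X$ along $C$. For $F^0$, the map (\ref{ks}) sends the
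fibre direction onto $\Hom(X,U)$. By (iv), it is an isomorphism except at $p$.
We shall modify $S$ at that point.

Take a disc $\Delta$ with coordinate $s$ centred at $p$, a fibre coordinate
$t$ on $S|_\Delta$, and trivialize $\T$ over $\Delta$ by the connection. By
(iii), there is $u(s)=1+O(s^{2m})$ in $GL(\T_p)$ with $u(s)P_p=P_s$. Define
$$\Phi:S|_\Delta\to\PP(\T_p/P_p)\simeq\PP^2,\qquad
\Phi(s,t)=u(s)^{-1}F^0_{(s,t)}\big/P_p .$$
As $u'=O(s^2)$, (iv) shows that $s\mapsto\Phi(s,0)$ is an immersion at $0$,
and that the Jacobian of $\Phi$ along $t=0$ has a simple zero at $0$. After
shrinking $\Delta$, there are thus coordinates $(y,z)$ on $\PP^2$ in which
$\Phi$ reads
\begin{equation}\label{fold}
y=s+t\,a(s,t),\qquad z=t\,b(s,t),
\end{equation}
where $b(s,0)$ is $s$ times a unit. So $\Phi$ identifies the germs of $S$ and
of $\PP^2$ along the punctured disc $\Delta^*$. Gluing by $\Phi$ the germ of
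$S$ along $C\smallsetminus\{p\}$ to the germ of $\PP^2$ along $\Delta$, we get
a germ of smooth surface $Y$ along $C$. The flat bundle $\T$ extends to $Y$,
as the constant bundle $\T_p$ in the second chart. By (\ref{fold}), the normal
bundle of $C$ is $\Hom(X,U)(p)$, which has degree $-2m$.

We need to control the poles of $\Phi^{-1}$ along $\Delta^*$. Substituting
$s=ys_1$, $t=yt_1$, $z=y^2z_1$ in (\ref{fold}), we get
$$1=s_1+t_1\,a(ys_1,yt_1),\qquad z_1=t_1\,b(ys_1,yt_1)/y .$$
The right-hand sides are holomorphic at $y=0$, and their Jacobian with respect
to $(s_1,t_1)$ at $(y,s_1,t_1)=(0,1,0)$ is $\partial_sb(0,0)\neq0$. Hence
$s=y\,s_1(y,z/y^2)$, with $s_1$ holomorphic near the origin. It follows that,
along $\Delta^*$,
$$u(s)^{-1}=1+\sum_{j\ge0}y^{2m-2j}\,u_j(y)\,z^j,$$
with $u_j$ holomorphic at $y=0$. Let $v(y,z)$ be obtained by deleting the
terms with $j\ge m$. Then $v$ is holomorphic in the second chart,
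$v=1+O(y^2)$, and $v\equiv u^{-1}$ modulo $\I^m$ on the overlap.

In the second chart, let $F^1\supset P_p$ be the tautological subbundle of
corank 2 of $\T_p$. On the overlap we have $F^1=u^{-1}F^0$, so $u^{-1}$ glues
$\T/F^0$ and $\T_p/F^1$ into a bundle $Q$ of rank 2 on $Y$. The projection
$\T\to\T/F^0$ and the composite of $v$ with $\T_p\to\T_p/F^1$ agree modulo
$\I^m$. They define a surjection $q:\T\to Q$ over $\OO_Y/\I^m$, whose kernel
along $C$ is $P\oplus X$.

By (ii) and (\ref{num}), for $j\ge m$ the bundle
$\Hom(\T,Q)\otimes\I^j/\I^{j+1}$ is a successive extension of line bundles of
degree greater than
$$2m^2-2(k+1)\beta\ge\beta,$$
so its $H^1$ vanishes. By (G1), $q$ extends to a morphism $\T\to Q$ on a
neighbourhood of $C$. We shrink $Y$ so that it is surjective, and let $F$ be
its kernel.

The map (\ref{ks}) depends only on $F$ modulo $\I^2$, and $m\ge2$. Away from
$p$ it is therefore the same as for $F^0$. At $p$ it is the same as for $F^1$,
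since $v=1+O(y^2)$, and for $F^1$ it is the usual description of the tangent
space of $\PP^2$. So it is an isomorphism everywhere.
\end{proof}

We can now finish the proof of Theorem \ref{examples}. Take $Y$ as in (G1),
(G2). Local flat trivializations of $\T$ define {\it developing maps} from the
$(n+1)$-manifold $\PP(F)$ of lines in $F$ to $\PP^{n+1}$, and these maps
differ by constant orthogonal transformations. The line bundle $X$ embeds $C$
in $\PP(F)$. Since (\ref{ks}) is an isomorphism, the developing maps are local
biholomorphisms along $C$. A small connected neighbourhood $\M_0$ of $C$ in
the set of isotropic lines of $F$ is thus locally modelled on the quadric of
dimension $n$. It carries a flat conformal structure $c_0$, for which $L^{-1}$
is the tautological bundle, so $C$ has degree $-\deg X=d$. As $F$ is not
orthogonal to $X$, we may assume that the projection $\pi:\M_0\to Y$ is a
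submersion.

Choose a point $o\in\M_0$ with $\pi(o)\notin C$, coordinates $(y_1,y_2)$ on
$Y$ centred at $\pi(o)$, and a local section $\lambda$ of $F^*$ which does not
vanish on the line $o$. By (G2), there is a section
$$h\in H^0(Y,S^2F^*\otimes S^2T^*Y\otimes\I)$$
whose 2-jet at $\pi(o)$ is $\lambda^2\,y_1^2\,dy_2^2$. Restricting quadratic
forms on $F$ to the tautological line, we get a section $\pi^*h$ of
$S^2T^*\M_0\otimes L^2$ which vanishes along $C$ and at $o$. Let $\M$ be the
set where $c:=c_0+\pi^*h$ is non-degenerate. It is the complement of a proper
analytic subset of $\M_0$, hence connected, and it contains $C$ and $o$.

Trivialize $L$ near $o$. The metrics $c$ and $c_0$ have the same 1-jet at $o$,
and their curvature tensors at $o$ differ by a non-zero multiple of
$(dy_1\wedge dy_2)^{\otimes2}$. The totally isotropic planes span
$\Lambda^2T_o\M$, which is an irreducible representation of the orthogonal
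group, so $dy_1\wedge dy_2$ is non-zero on one of them. But the curvature
tensor of a conformally flat metric restricts to zero on every totally
isotropic plane, since only its Weyl part can contribute there (as observed in
\cite{bel}). Therefore $c$ is not conformally flat.
\end{proof}

The restriction on the genus disappears if the dimension is allowed to grow.

\begin{corr}\label{genus2}
Every compact Riemann surface $C_0$ of genus $g_0\ge2$ embeds, with degree
$2g_0-3>0$, in a conformal manifold which is not conformally flat.
\end{corr}

\begin{proof}
Let $\rho:C\to C_0$ be a connected unramified covering of degree
$r=80(g_0-1)$, and carry out the construction above on $C$, with $n=5$. Then
$m=20(g_0-1)$ and $d=r(2g_0-3)$. If $L_0$ is a line bundle of degree $2g_0-3$
on $C_0$, we can write $\rho^*L_0^{-1}=X\otimes\Xi$ with $\Xi$ flat. Like
$\T$, the bundle $\Xi$ extends to $Y$.

Put $\mathcal S=\rho_*(\T\otimes\Xi)$. Then $L_0^{-1}\subset\mathcal S$ is an
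isotropic line subbundle of the flat orthogonal bundle
$\mathcal S\oplus\mathcal S^*$, and by (iv) its second fundamental form
vanishes nowhere. It defines local embeddings of $C_0$ in a quadric, which
differ by constant orthogonal transformations. Gluing neighbourhoods of their
images, we get a conformally flat manifold $\M_0\supset C_0$ with
$L|_{C_0}=L_0$.

Locally, $\mathcal S$ is a sum of $r$ copies of $\T\otimes\Xi$. Project the
tautological line to each of them, and invert the developing map of $\PP(F)$
near the corresponding point of $C$. After shrinking $\M_0$, this gives local
submersions $\M_0\to\PP(F)^r$, well defined up to the order of the factors. A
section $h$ of $S^2(F\otimes\Xi)^*\otimes S^2T^*Y\otimes\I$ has $r$ local
pull-backs, whose sum is a global section of $S^2T^*\M_0\otimes L^2$ vanishing
on $C_0$. Choose $o\in\M_0$ whose $r$ images in $Y$ are distinct and lie
outside $C$. Prescribe the 2-jet of $h$ as before at the first image, and to
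be zero at the others. The end of the previous proof applies unchanged.
\end{proof}

\section{Compact curves and conformal flatness}

\subsection{Curves along which the tangent bundle is nef}

\begin{thrm}\label{nef}
Let $\M$ be a conformal manifold of dimension $n\ge3$, and $f:C\to\M$ a curve
of positive degree such that $f^*T\M$ is nef. Then $\M$ is conformally flat.
\end{thrm}

\begin{proof}
Otherwise Lemma \ref{curv} gives a non-zero morphism $\sigma:L^{2n}\to\V$. Let
$\mathcal U_i\subset f^*\V$ be the subsheaf generated by the pull-backs of the
local sections
$$\nb_{v_1}\cdots\nb_{v_j}\big(\sigma(\lambda)\big),\qquad 0\le j\le i,$$
where $v_1,\dots,v_j$ are local vector fields on $\M$ and $\lambda$ is a local
section of $L^{2n}$. Put $\mathcal U_{-1}=0$. By the Leibniz rule,
$\mathcal U_i/\mathcal U_{i-1}$ is a quotient of
$f^*(T\M^{\otimes i}\otimes L^{2n})$. All the slopes of this bundle are
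positive, so $\mathcal U_i/\mathcal U_{i-1}$ is zero or has positive degree.

The increasing sequence $\mathcal U_i$ stabilizes at a locally free sheaf
$\mathcal U$. It is non-zero, because $\sigma$ does not vanish to infinite
order at any point. Hence $\deg\mathcal U>0$. On the other hand, $\mathcal U$
is preserved by $\nb$, so it has a connection and degree zero, a
contradiction.
\end{proof}

\begin{corr}\label{low}
A conformal manifold of dimension $n\ge3$ is conformally flat if it contains a
rational curve {\rm(\cite{bm})}, or an elliptic curve of non-zero degree.
\end{corr}

\begin{proof}
For $g\le1$ all the slopes of $f^*\Lambda^2\T$ are zero, so its quotient
$f^*T\M$ is nef and $d\ge0$. If $g=0$, then $df$ is a non-zero map
$\OO(2)\to f^*T\M$, so $d>0$.
\end{proof}

\obs By Corollaries \ref{genus2} and \ref{low}, the compact Riemann surfaces
on which positive degree implies conformal flatness in every dimension are
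exactly those of genus 0 and 1.

\subsection{The degree bound}
We come to the main result.

\begin{thrm}\label{main}
Let $\M$ be a conformal manifold of dimension $n\ge5$, and let $f:C\to\M$ be a
curve of genus $g$ with
$$-\deg f^*K_\M>n\left\lfloor\frac{n-3}{2}\right\rfloor(2g-2).$$
Then $\M$ is conformally flat.
\end{thrm}

\begin{proof}
By Corollary \ref{low} we may assume $g\ge2$, so that
$$d>k\beta\ge\beta>0 .$$
An unramified double covering of $C$ multiplies both $d$ and $\beta$ by 2, so
we may also assume that $L$ and $\T$ are defined on $C$. Suppose that $\M$ is
not conformally flat. The derivatives of the curvature must then lie far up in
the Harder--Narasimhan filtration of the tensor powers of $\T$. We shall use
the differential equations they satisfy to deform this filtration, keeping the
same property, until we reach a contradiction.

Let $\sigma$ be the section given by Lemma \ref{curv}, put $w=-2n$, and let
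$$\sigma_m:=f^*\DD^m\sigma\in H^0(C,\T^{\otimes m}\otimes\V\otimes L^{w-m}).$$
By (T3), $\sigma$ and $\nb\sigma$ are linear functions of $\DD\sigma$. By
induction, the $m$-jet of $\sigma$ vanishes wherever $\DD^m\sigma$ does. Hence
$\sigma_m\neq0$ for large $m$.

Let $\KK$ be the field of meromorphic functions on $C$, and let $V$ and $V'$
be the $\KK$-vector spaces of meromorphic sections of $\T$ and $\V$. We
identify subspaces of $V$ with subbundles of $\T$. Fix a non-zero meromorphic
section $x$ of $X$. When applied to meromorphic sections, $\nb$ will denote
the derivative along a fixed non-zero meromorphic vector field. Trivializing
$L$ by $x$, we have $\sigma_m\in V^{\otimes m}\otimes V'$ and
\begin{equation}\label{rec}
\iota_x\sigma_{m+1}=(w-m)\sigma_m,\qquad
\iota_{\nb x}\sigma_{m+1}=\nb\sigma_m .
\end{equation}
Indeed, (T3) gives these equations when $x$ comes locally from $\M$, and they
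are unchanged when $x$ is multiplied by a function.

Suppose that real {\it weights} $a=(a_i)$ are attached to a basis $(e_i)$ of
$V$. The monomial $e_{i_1}\otimes\dots\otimes e_{i_m}$ then has weight
$a_{i_1}+\dots+a_{i_m}$. For $\tau\in V^{\otimes m}\otimes V'$, let $a(\tau)$
be the least weight of a monomial whose coefficient in $\tau$, an element of
$V'$, is non-zero; put $a(0)=+\infty$.

\begin{defi}
A weighted basis is {\em admissible} if there is a constant $R$ such that
$a(\sigma_m)\ge md-R$ for all $m$.
\end{defi}

Admissibility depends only on the filtration of $V$ defined by the weights,
and it is preserved when weights are increased. A basis adapted to the
Harder--Narasimhan filtration of $\T$, weighted by the slopes, is admissible,
because $\sigma_m$ is a morphism from a line bundle of degree $(m-w)d$ to
$\T^{\otimes m}\otimes\V$.

\begin{lem}\label{tight}
In an admissible basis, some $e_i$ with $\langle e_i,x\rangle\neq0$ has weight
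$a_i\ge d$.
\end{lem}
\begin{proof}
Otherwise there is $d'<d$ with $a(\iota_x\tau)\ge a(\tau)-d'$ for all $\tau$.
By (\ref{rec}), $a(\sigma_m)\ge(m+j)d-R-jd'$ for all $j$, so every $\sigma_m$
is zero.
\end{proof}

It follows that the map $\T^{\ge d}\to\T/X^\perp\simeq L$ is non-zero. As
$\deg L=d$, it is surjective and vanishes on $\T^{>d}$, and its kernel in
$\T^{\ge d}/\T^{>d}$ is zero or semistable of slope $d$. Dually, $X$ is a
subbundle of $\T^{\ge-d}/\T^{>-d}$, with quotient zero or semistable of slope
$-d$. The slopes of $\T$ are therefore $d$, $-d$ and the slopes
$$b_1\ge\dots\ge b_n,\qquad b_{n+1-i}=-b_i,$$
of $X^\perp/X$. By Theorem \ref{nef}, $f^*T\M=(X^\perp/X)\otimes L$ is not
nef, which means that
\begin{equation}\label{b1}
b_1>d .
\end{equation}

\begin{lem}\label{flux}
Let $B\subset\T$ be a subbundle which maps onto $\T/X^\perp$. If
$\nb(B\cap X^\perp)\subset K\otimes B$, then $\deg B=0$.
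\end{lem}
\begin{proof}
We have $(B\cap X^\perp)^\perp=B^\perp\oplus X$ at every point, and the
hypothesis says that $\nb B^\perp\subset K\otimes(B^\perp\oplus X)$.
Projecting along $X$, we get a connection on $B^\perp$. Thus
$\deg B=\deg B^\perp=0$.
\end{proof}

\begin{lem}\label{slopes}
We have $b_1-\beta\le b_2\le k\beta$, \ $b_1+b_3\le2k\beta$ \ and \
$b_4\le(k-1)\beta$.
\end{lem}
\begin{proof}
We first show that
\begin{equation}\label{steps}
b_j-b_{j+1}\le\beta\qquad(1\le j\le k+1).
\end{equation}
Suppose that this fails for some $j$. As $b_{j+1}\ge0$, the subbundle
$B=\T^{>b_{j+1}}$ has positive degree, and
$\nb\T^{\ge b_j}\subset K\otimes B$ by (\ref{gap}). If $b_{j+1}<d<b_j$, then
$B\cap X^\perp=\T^{\ge b_j}$ and Lemma \ref{flux} applies. If not,
$B=\T^{\ge b_j}$ is parallel. Either way $\deg B=0$, a contradiction.

Next,
\begin{equation}\label{middle}
b_{k+1}+b_{k+2}\le\beta .
\end{equation}
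If $b_{k+2}=0$, in particular if $n$ is odd, this is part of (\ref{steps}).
Otherwise $\T^{>0}$ is equal to its own orthogonal. It is not parallel, so
$\langle\nb\,\cdot\,,\cdot\rangle$ is a non-zero map $\Lambda^2\T^{>0}\to K$.
The two smallest slopes of $\T^{>0}$ thus have sum at most $\beta$. As
$d>\beta$, they are $b_{k+1}$ and $b_{k+2}$.

From (\ref{steps}) and (\ref{middle}) we get $b_j\le(k+2-j)\beta$ for
$j\le k+1$, which proves the Lemma if $k\ge2$. If $k=1$, we have
$b_2\le\beta$, $b_1+b_3\le\beta+b_2+b_3\le2\beta$, and $b_4\le0$ because
$n\le6$.
\end{proof}

We now explain how weights can be moved. The procedure is in the spirit of the
optimization of filtrations in \cite{ke} and \cite{si}, though we use no
result from these papers. Given a basis of $V$, we say that there is an
{\it arrow} $i\to j$ if the coefficient of $e_j$ in $\nb e_i$ is non-zero. Its
{\it drop}, for the weights $a$, is $a_i-a_j$.

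\begin{lem}\label{descent}
Let $a$ and $a'$ be weights on the same basis, with $a$ admissible, and let
$\lambda>0$ satisfy $\lambda\ge\max_ia_i-d$. Suppose that there is a chain of
arrows $i_0\to i_1\to\dots\to i_r$, with distinct indices, such that:
\begin{itemize}
\item[(i)] for the weights $a'$, the arrows of the chain have drop $\lambda$,
and all other arrows have drop less than $\lambda$;
\item[(ii)] $a=a'+th$ for some $t\ge0$, where $h_{i_s}=r-2s$, and $h_i=0$ off
the chain.
\end{itemize}
Then $a'$ is admissible.
\end{lem}
\begin{proof}
By (\ref{rec}) and the Leibniz rule, $\nb^j\sigma_m$ is a sum of terms, each
obtained by contracting some $\sigma_{m+i}$, $i\le j$, with $i$ vectors. A
contraction lowers the weight by at most $\max a_i\le d+\lambda$. Hence
\begin{equation}\label{lower}
a(\nb^j\sigma_m)\ge md-R-j\lambda .
\end{equation}

Let $A$ be the part of the connection matrix formed by the arrows of the
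chain. It is a nilpotent endomorphism of $V$ with a single non-trivial Jordan
block, so it is the lowering operator of an $\mathfrak{sl}_2$-triple with
neutral element $\mathrm{diag}(h_i)$. This triple acts on
$V^{\otimes m}\otimes V'$, trivially on $V'$.

Assume $\sigma_m\neq0$. Put $\ell=a'(\sigma_m)$, let $\tau$ be the part of
$\sigma_m$ of $a'$-weight $\ell$, and let $j$ be the largest integer with
$A^j\tau\ne0$. Differentiating coefficients does not change monomials, so, by
(i), $\nb-A$ lowers $a'$-weights by less than $\lambda$. Therefore $A^j\tau$
is the part of $\nb^j\sigma_m$ of $a'$-weight $\ell-j\lambda$. Being killed by
$A$, it is a sum of lowest weight vectors, so all its monomials have
$h$-weight at most 0. By (ii), $a(\nb^j\sigma_m)\le\ell-j\lambda$. Comparing
with (\ref{lower}), we get $\ell\ge md-R$.
\end{proof}

We return to Theorem \ref{main}. Put $\mu=k\beta$ and $\eps=d-\mu>0$. By
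(\ref{b1}) and Lemma \ref{slopes}, $b_1>d>b_2$. Choose a basis
$e_0,\dots,e_{n+1}$ adapted to the Harder--Narasimhan filtration, in which
$e_0$, $e_1$, $e_2$ correspond to the slopes $d$, $b_1$, $b_2$. The other
slopes are at most $b_3$. We have $\langle e_0,x\rangle\neq0$ and
$\langle e_1,x\rangle=0$. Subtracting multiples of $e_0$, we arrange that
$\langle e_i,x\rangle=0$ for all $i\neq0$. Set
$$B_1=\KK e_1=\T^{>d},\qquad B_2=B_1+\KK e_0=\T^{\ge d},\qquad
B_3=B_2+\KK e_2 .$$
For $\delta>0$, define weights $a^\delta$ by
$$a^\delta_0=\mu+\eps=d,\qquad a^\delta_1=\mu+\delta,\qquad a^\delta_2=\mu,
\qquad a^\delta_i=\mu-\delta\quad(i\ge3).$$
For $\delta_0:=b_1-\mu>\eps$, these weights are at least the slopes, by Lemma
\ref{slopes}. So $a^{\delta_0}$ is admissible. It remains so if we add a
multiple of $e_1$ to $e_0$, or replace $e_3,\dots,e_{n+1}$ by another basis of
their span.

Let $\phi:B_2\to V/B_3$ be the linear map induced by $\nb$. By (\ref{gap}) and
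Lemma \ref{slopes}, $\T^{\ge d-\beta}$ contains $B_3$ and $\nb B_2$, and it
has rank at most 4. Hence $\phi$ has rank at most 1. There are three cases.

\smallskip

{\it Case 1: $\phi(e_1)=0$ and $\phi(e_0)\neq0$.} Choose $e_3\equiv\nb e_0$
modulo $B_3$. For $a^{\delta_0}$, the arrow $0\to3$ has drop $\delta_0+\eps$,
and all other arrows have drop at most $\delta_0$. Lower the weight of $e_0$,
and raise that of $e_3$, by a small $t>0$. Lemma \ref{descent}, applied to the
chain $0\to3$ with $\lambda=\delta_0+\eps-2t$, shows that the new weights are
admissible. This contradicts Lemma \ref{tight}, so this case does not occur.

\smallskip

{\it Case 2: $\phi(e_1)\neq0$.} Adding a multiple of $e_1$ to $e_0$, we get
$\phi(e_0)=0$. Choose $e_3\equiv\nb e_1$ modulo $B_3$. For $a^\delta$ with
$\delta>\eps/2$, the chain $1\to3$ has drop $2\delta$, and all other arrows
have drop at most $\max(\delta,\eps)<2\delta$.

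\smallskip

{\it Case 3: $\phi=0$.} Since $B_2\cap X^\perp=B_1$ and $\deg B_2>0$, Lemma
\ref{flux} gives $\nb e_1\notin B_2$. Adding a multiple of $e_1$ to $e_0$, we
get $\nb e_0\in B_2$. The non-zero map $B_1\to K\otimes B_3/B_2$ shows that
$\deg B_3/B_2\ge b_1-\beta>0$. So $B_3$ is not parallel, and we can choose
$e_3\equiv\nb e_2$ modulo $B_3$. For $a^\delta$ with $\delta>\eps/2$, both
arrows of the chain $1\to2\to3$ have drop $\delta$, and all other arrows have
drop at most $|\delta-\eps|<\delta$.

\smallskip

In Cases 2 and 3, suppose that $a^\delta$ is admissible for some
$\delta\ge\eps$, and put $\delta'=\delta-\eps/3>\eps/2$. Raising the weights
of $e_4,\dots,e_{n+1}$ to $\mu-\delta'$, we get admissible weights $a$. The
difference $a-a^{\delta'}$ is $\eps/3$ on $e_1$, $-\eps/3$ on $e_3$, and zero
elsewhere. Moreover $\max a_i-d=\delta-\eps<\delta'$. Lemma \ref{descent},
with $\lambda=2\delta'$ in Case 2 and $\lambda=\delta'$ in Case 3, shows that
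$a^{\delta'}$ is admissible. Starting from $\delta_0$, we reach in finitely
many steps an admissible $a^\delta$ with $0<\delta<\eps$.

For these weights, $e_0$ has weight $d$, and every other basis vector has
weight less than $d$. So there is a number $J$, independent of $m$, such that
each monomial of $\sigma_m$ has at most $J$ factors different from $e_0$.

Let $E\subset\T$ be the line subbundle spanned by $e_0$. The map
$E\to\T/X^\perp\simeq L$ is non-zero. It is not an isomorphism, for then $E$
would be a direct summand of $\T$ of degree $d\neq0$. Hence $\deg E\le d-1$.
Now $\sigma_m$ maps $L^{m-w}$ into a subbundle of $\T^{\otimes m}\otimes\V$
which is a successive extension of the bundles
$$E^{m-j}\otimes(\T/E)^{\otimes j}\otimes\V,\qquad j\le J .$$
Their slopes are at most $m(d-1)+O(1)$, whereas $\deg L^{m-w}\ge md$. So
$\sigma_m=0$ for all large $m$. This contradiction proves the Theorem.
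\end{proof}

\obs The hypothesis $d>k\beta$ leaves room for only one slope of $\T$ above
$d$. The examples of section 3 are built on two line bundles of degree above
$d$, namely $Z^*$ and $U^*$. The term of order $\sqrt g$ in Theorem
\ref{examples} comes from the last inequality in (\ref{num}): the order of
contact $m$, multiplied by $-C^2=2m$, has to be of the size of $g$ for the
subbundle $F$ to be extended by our method.

\end{document}
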